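# A Short Proof of the State-Description Lower Bound for the Relay Channel with Noncausal State at Source

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper concerns the discrete memoryless relay channel whose state sequence is revealed in advance to the source and to no other node. Zaidi, Shamai, Piantanida and Vandendorpe bounded its capacity from below by combining multiple descriptions, Marton coding, Gel'fand–Pinsker binning and sliding-window decode-and-forward. We prove their bound in full with one pair of random hash functions. The hashes let the source steer the relay, which turns the network into a single-user channel with state. The rate of that channel is computed from one entropy inequality. The argument also shows that one hypothesis and one penalty term of the original theorem are unnecessary, and it yields the same authors' input-description bound as well.

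## I. Introduction

In a state-dependent relay channel (RC) with informed source, an i.i.d. state governs the links to both the relay and the destination, and only the source sees it. The relay therefore cannot adapt its input to the state unless the source spends part of its transmission on instructing it. The principal result of Zaidi, Shamai, Piantanida and Vandendorpe [1, Theorem 1] gives a rate that is achievable when the source describes the state to both other nodes. Our purpose is to prove that theorem more simply.

### A. Background and Related Work

The single-user problem was solved by Gel'fand and Pinsker [2], and block Markov relaying is due to Cover and El Gamal [3]. The proof in [1] joins these techniques with multiple-description coding and Marton coding. It uses six families of codewords and thirteen error events per block, two of which require second-moment arguments. We know of no other proof of the theorem. General network coding theorems [4], [5] cover schemes of this kind, but one must still unfold the network in time, specify the decoding operations and reduce the resulting inequalities.

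Our tools come from earlier work.

- Hashing an i.i.d. process and then treating the hash values as shared randomness is the method of Yassaee, Aref and Gohari [6], who also apply it to a relay problem. Muramatsu and Miyake [7] gave hash-based Gel'fand–Pinsker codes.
- Our entropy inequality is a two-level form of the Jensen estimates used by Hayashi [8].
- Fixing the relay operation and adding an outer code is done by Avestimehr, Diggavi and Tse [9], and with a Marton outer code by Kannan, Raja and Viswanath [10].
- Letting the source compute the relay's codewords appears in [1, Theorem 2] and in distributed decode-forward [11].

### B. Main Contributions

We combine these tools so that no decoder has to be designed for the destination. The four sequences that the destination recovers in [1] become one Gel'fand–Pinsker auxiliary variable. The four that the relay recovers become one Slepian–Wolf source. The part they have in common receives a hash of its own, which helps both receivers.

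This gives a lower bound with two free hash rates (Theorem 2), and [1, Theorem 1] follows from one explicit choice of those rates. No typical sets, covering lemmas, Markov lemma, window decoding or Fourier–Motzkin elimination are needed. The upper bounds and the Gaussian results of [1] are not treated here.

### C. Outline and Notation

Section II gives the model, Section III states and proves the bounds, and Section IV concludes. The Appendix proves the entropy inequality and, for completeness, derives the Gel'fand–Pinsker bound from it.

All alphabets, including auxiliary ones, are finite. Logarithms are binary, and $[x]^+=\max(x,0)$. A boldface letter is a block of $n$ symbols, $\mathbf S[i]$ is the $i$-th block, and $\underline S$ is the collection of all blocks. Distances between distributions are in total variation.

## II. System Model and Definitions

The channel is memoryless with law $W_{Y_2,Y_3|X_1,X_2,S}$, and the states are i.i.d. with law $Q_S$. The source input $X_1$ at each time is a function of a uniform message and the whole state sequence. The relay input $X_2$ is a function of the relay's past outputs $Y_2$. The destination estimates the message from its outputs $Y_3$.

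The capacity $\mathcal C$ is the supremum of the rates at which the average error probability can be made to vanish. We may let the nodes use randomness that is independent of the message and the states, since some fixed value of it performs at least as well as the average.

We use Shannon's channel coding theorem and its extension in [2]: a single-user channel $W_{Y|X,S}$ whose i.i.d. state is known noncausally to the encoder has capacity at least

$$
I(F;Y)-I(F;S)=H(F|S)-H(F|Y) \tag{1}
$$

for every joint law $Q_SP_{F,X|S}W_{Y|X,S}$. A proof of (1) is included in Appendix B.

## III. The Discrete Memoryless RC with Informed Source

### A. Lower Bound on Channel Capacity: State Description

Write $T=(S,\hat S_R,\hat S_D)$, and consider a joint law

$$
Q_SP_{\hat S_R,\hat S_D|S}P_{V|\hat S_R}P_{U|V,T}P_{U_R,U_D|U,V,T}P_{X_1|U_R,U_D,U,V,T}P_{X_2|V,\hat S_R}W_{Y_2,Y_3|X_1,X_2,S}. \tag{2}
$$

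Define

$$
\begin{aligned}
a&=I(U;Y_2|V,\hat S_R)-I(U;S,\hat S_D|V,\hat S_R),\\
b&=I(U,V;Y_3|\hat S_D)-I(U,V;S,\hat S_R|\hat S_D),\\
r&=I(U_R;Y_2,\hat S_R|U,V)-I(U_R;T|U,V),\\
d&=I(U_D;Y_3,\hat S_D|U,V)-I(U_D;T|U,V),\\
e&=\min\{0,\ I(U;Y_3,\hat S_D|V)-I(U;T|V)\},\\
m&=I(U_R;U_D|U,V,T).
\end{aligned}
$$

**Theorem 1** ([1, Theorem 1]). *We have $\mathcal C\ge\min\{a,b\}$ for every law (2) that satisfies*

$$
\begin{aligned}
I(S;\hat S_R)&\le r,\\
I(S;\hat S_D)&\le d+e,\\
I(S;\hat S_R,\hat S_D)+I(\hat S_R;\hat S_D)&\le r+d+e-m
\end{aligned} \tag{3}
$$

*and $I(V;Y_3,\hat S_D)>I(V;\hat S_R)$.*

**Proof:** See Section III-C, where the theorem is obtained by substitution into the next bound.

### B. Lower Bound on Channel Capacity: Two-Level Hashing

In the following theorem, $K$ is what the relay knows before a block, $G$ is what it recovers from that block, and $F$ is the destination's auxiliary variable.

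**Theorem 2.** *Consider a joint law*

$$
Q_SP_{K,G,F,X_1|S}P_{X_2|K}W_{Y_2,Y_3|X_1,X_2,S}. \tag{4}
$$

*Let $U$ be a function of $G$ and $V$ a function of $K$, such that $(U,V)$ is also a function of $F$. Let $\rho_0,\rho_1\ge0$ be rational numbers with*

$$
H(G|K,Y_2)+H(K)<\rho_0+\rho_1<H(G,K|S), \tag{5a}
$$

$$
\rho_1>H(G|U,K,Y_2)+H(K|V), \tag{5b}
$$

$$
\rho_0<H(U|K,S)+H(V|S). \tag{5c}
$$

*Then $\mathcal C\ge R^{\rm lo}$, where*

$$
R^{\rm lo}=H(F|S)-H(F|Y_3)-[\rho_1-H(G,K|F,S)]^+-[\rho_0-H(U,V|Y_3)]^+. \tag{6}
$$

**Remark 1.** The nodes agree in advance on hash values for the pairs $(\mathbf G[i],\mathbf K[i+1])$, and the source picks sequences that have these values. The lower bounds in (5) let the relay identify each pair. The upper bounds leave the source enough freedom to match the state. The two brackets in (6) are the rate lost by restricting the source in this way.

The proof rests on one lemma. Throughout, $n\to\infty$ along values for which $n\rho_0$ and $n\rho_1$ are integers.

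**Lemma 1.** *Let $(\mathbf A,\mathbf Z)$ consist of $n$ i.i.d. copies of $(A,Z)$, and let $A_0$ be a function of $A$. Independently of these, let $h=(h_0,h_1)$ assign independent uniform labels, of $n\rho_0$ bits to each sequence $\mathbf a_0$ and of $n\rho_1$ bits to each sequence $\mathbf a$. Then $J=(h_0(\mathbf A_0),h_1(\mathbf A))$ satisfies*

$$
H(J|\mathbf Z,h)\ge n\min\{H(A|Z),\ H(A_0|Z)+\rho_1,\ \rho_0+\rho_1\}-o(n). \tag{7}
$$

*If only one of the three terms attains the minimum, $o(n)$ can be replaced by $o(1)$.*

**Proof:** See Appendix A.

**Proof of Theorem 2:** We first study an ideal i.i.d. experiment and then reproduce it over the channel.

**Hash generation.** Fix $B$. In the *ideal experiment*, draw $B+1$ blocks of $n$ symbols i.i.d. from (4), and draw $h$ independently as in Lemma 1. For $1\le i\le B$, set

$$
J_0[i]=h_0(\mathbf U[i],\mathbf V[i+1]),\qquad J[i]=\big(J_0[i],\,h_1(\mathbf G[i],\mathbf K[i+1])\big).
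$$

Let $\Omega=(h,\underline J)$.

The labels $J[1],\dots,J[i-1]$ are determined by $h$, $\mathbf K[i]$ and the blocks before $i$. Since the blocks are independent, the chain rule gives, for $L=S$ and for $L=(F,S)$,

$$
H(\underline J|\underline L,h)\ge\sum_{i=1}^BH\big(J[i]\,\big|\,\mathbf K[i],\mathbf L[i],\mathbf L[i+1],h\big). \tag{8}
$$

For the same reason, (8) holds with $(J_0,V,Y_3)$ in place of $(J,K,L)$.

We apply Lemma 1 four times. A prime marks an independent copy, which stands for the next block. In the first three applications, $A=(G,K')$ and $A_0=(U,V')$.

1) Take $Z=(K,Y_2)$. Then $H(A|Z)=H(G|K,Y_2)+H(K)$ and $H(A_0|Z)=H(U|K,Y_2)+H(V)$. By (5a) and (5b), the first term in (7) is strictly the smallest. Since $H(\mathbf A|J,\mathbf Z,h)=nH(A|Z)-H(J|\mathbf Z,h)$, we obtain

$$
H\big(\mathbf K[i+1]\,\big|\,\mathbf K[i],\mathbf Y_2[i],J[i],h\big)\to0. \tag{9}
$$

Let $g$ be the maximum a posteriori estimator of $\mathbf K[i+1]$ from these four arguments. Its error probability is at most the entropy in (9), because $1-p\le-\log p$.

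2) Take $Z=(K,S,S')$. Then $H(A|Z)=H(G,K|S)$ and $H(A_0|Z)=H(U|K,S)+H(V|S)$. By (5a) and (5c), the third term is strictly the smallest. So (8) gives $H(\underline J|\underline S,h)\ge Bn(\rho_0+\rho_1)-o(1)$. As $\underline J$ has only $Bn(\rho_0+\rho_1)$ bits,

$$
I(\Omega;\underline S)=I(\underline J;\underline S|h)\to0. \tag{10}
$$

3) Take $Z=(K,F,S,F',S')$. Then $H(A|Z)=H(G,K|F,S)$ and $H(A_0|Z)=0$, so

$$
H(\underline J|\underline F,\underline S,h)\ge Bn\min\{\rho_1,H(G,K|F,S)\}-o(n). \tag{11}
$$

4) Take $A=A_0=(U,V')$ and $Z=(V,Y_3,Y_3')$, with a second label of rate zero. Then $H(A|Z)=H(U,V|Y_3)$, so

$$
H(\underline J_0|\underline Y_3,h)\ge Bn\min\{\rho_0,H(U,V|Y_3)\}-o(n). \tag{12}
$$

**Rate in the ideal experiment.** By the chain rule, and because $\underline J_0$ is a function of $(\underline F,h)$,

$$
\begin{aligned}
H(\underline F|\underline S,\Omega)&=H(\underline F|\underline S)+H(\underline J|\underline F,\underline S,h)-H(\underline J|\underline S,h),\\
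H(\underline F|\underline Y_3,\Omega)&\le H(\underline F|\underline Y_3,\underline J_0,h)=H(\underline F|\underline Y_3)-H(\underline J_0|\underline Y_3,h).
\end{aligned}
$$

Subtract, and use (11), (12) and $H(\underline J|\underline S,h)\le Bn(\rho_0+\rho_1)$. The difference $H(F|S)-H(F|Y_3)$ appears with weight $(B+1)n$, and each nonnegative bracket in (6) is subtracted with weight $Bn$. Hence

$$
H(\underline F|\underline S,\Omega)-H(\underline F|\underline Y_3,\Omega)\ge(B+1)nR^{\rm lo}-o(n). \tag{13}
$$

**Initialization.** The relay must be told $\mathbf K[1]$. By (5a), $H(G|K,Y_2)<H(G|K,S)$, so $G\leftrightarrow(K,S)\leftrightarrow Y_2$ is not a Markov chain. In view of (4), there are therefore $x_1,x_1',x_2$ and $s$, with $Q_S(s)>0$, such that $(x_1,x_2,s)$ and $(x_1',x_2,s)$ induce different laws of $Y_2$.

Let the relay send $x_2$. The source signals 0 by sending $x_1$. It signals 1 by sending $x_1'$ if the state is $s$, and $x_1$ otherwise. This binary-input memoryless channel has positive capacity. A preamble of $\lambda n$ channel uses thus conveys $\mathbf K[1]$ with vanishing maximal error probability, for an integer $\lambda$ independent of $n$ and $B$.

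**Encoding and relaying.** A *frame* consists of the preamble followed by $B+1$ blocks. In the *real experiment*, $\Omega$ is drawn from its ideal marginal, independently of the states, and is given to all nodes.

- The source draws $(\underline K,\underline G,\underline F,\underline X_1)$ from the ideal conditional law given $(\underline S,\Omega)$, defined arbitrarily on null events. It sends $\mathbf K[1]$ in the preamble and then sends $\underline X_1$.
- The relay obtains $\hat{\mathbf K}[1]$ from the preamble. In block $i$, it generates its input from $\hat{\mathbf K}[i]$ symbol by symbol through $P_{X_2|K}$. For $i\le B$, it then sets $\hat{\mathbf K}[i+1]=g(\hat{\mathbf K}[i],\mathbf Y_2[i],J[i],h)$.

**Comparison of the two experiments.** If $(\Omega,\underline S)$ had its ideal joint law and the relay used the true $\mathbf K[i]$, then by (4) this procedure would produce exactly the ideal experiment. Using the estimates instead changes nothing until the first wrong estimate. By (9), the choice of preamble and a union bound, a wrong estimate occurs with probability $o(1)$.

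Next, making $\Omega$ independent of $\underline S$ moves their joint law by $o(1)$, by (10) and Pinsker's inequality. All other variables are generated from this pair by an unchanged rule. The real and ideal laws of $(\Omega,\underline S,\underline F,\underline Y_3)$ are therefore at distance $\delta_n\to0$.

It follows that each entropy in (13) differs between the two experiments by at most

$$
1+\delta_n(B+1)n\log|\mathcal F|=o(n).
$$

This is the usual continuity bound. Both laws are mixtures with a common component of weight $1-\delta_n$, and conditioning on the bit that selects the component lowers an entropy by at most 1. So (13) also holds in the real experiment.

**Outer code.** Fix a value $\omega$ of $\Omega$ for which the entropy difference in (13), in the real experiment, is at least its average. Let the relay follow its rule for $\omega$ afresh in every frame.

Successive frames then form a memoryless single-user channel. Its input and state are the source inputs and the states of one frame, and its output is $\underline Y_3$. Given the input and the state, the output is independent of $\underline F$. The preamble states are independent of $(\underline F,\underline S)$. Applying (1) with auxiliary variable $\underline F$ gives

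$$
(B+1+\lambda)\,n\,\mathcal C\ge(B+1)\,n\,R^{\rm lo}-o(n).
$$

Let $n\to\infty$ and then $B\to\infty$. $\square$

### C. Proof of Theorem 1

We may assume $a>0$, since otherwise there is nothing to prove. Set

$$
K=(V,\hat S_R),\qquad G=(U,U_R),\qquad F=(U,V,U_D,\hat S_D).
$$

Then (2) has the form (4). In terms of entropies,

$$
\begin{aligned}
a&=H(U|V,T)-H(U|K,Y_2), & r&=H(U_R|U,V,T)-H(U_R|U,K,Y_2),\\
b&=H(U,V|T)-H(U,V|\hat S_D,Y_3), & d&=H(U_D|U,V,T)-H(U_D|U,V,\hat S_D,Y_3).
\end{aligned}
$$

By (2), $H(V|T)=H(V|\hat S_R)$. Define the nonnegative numbers

$$
\begin{aligned}
\rho_0^*&=H(U|K,Y_2)+H(V|\hat S_R)=H(U,V|T)-a,\\
\rho_1^*&=H(U_R|U,K,Y_2)+H(\hat S_R)=H(U_R|U,V,T)+H(\hat S_R)-r.
\end{aligned}
$$

**The constraints.** The first expressions for $\rho_0^*$ and $\rho_1^*$ give

$$
\rho_0^*+\rho_1^*=H(G|K,Y_2)+H(K),\qquad \rho_1^*\ge H(G|U,K,Y_2)+H(K|V).
$$

The second expressions, together with $r\ge I(S;\hat S_R)$, give

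$$
\begin{aligned}
\rho_0^*&\le H(U|K,S)+H(V|S)-a,\\
\rho_0^*+\rho_1^*&\le H(U,V,U_R|T)+H(\hat S_R|S)-a\le H(G,K|S)-a.
\end{aligned}
$$

Thus all rational $\rho_j\in(\rho_j^*,\rho_j^*+a/2)$, $j=0,1$, satisfy (5). By continuity, $\mathcal C$ is at least the value of (6) at $(\rho_0^*,\rho_1^*)$:

$$
\mathcal C\ge\min\{H(F|S),\ H(F,G,K|S)-\rho_1^*\}-H(F|Y_3)-[\rho_0^*-H(U,V|Y_3)]^+. \tag{14}
$$

**The rate.** Put $\eta=H(U,V,U_D|T)$. By the chain rule, and because conditioning reduces entropy,

$$
\begin{aligned}
H(F|S)&\ge H(\hat S_D|S)+\eta,\\
H(F,G,K|S)-\rho_1^*&=H(\hat S_R,\hat S_D|S)-H(\hat S_R)+\eta+r-m,\\
H(F|Y_3)&\le H(\hat S_D)+\eta-b-d,\\
\rho_0^*-H(U,V|Y_3)&\le b-a.
\end{aligned}
$$

Substitute these into (14) and use $b-[b-a]^+=\min\{a,b\}$. The result is

$$
\mathcal C\ge\min\{a,b\}+\min\Big\{d-I(S;\hat S_D),\ \ r+d-m-I(S;\hat S_R,\hat S_D)-I(\hat S_R;\hat S_D)\Big\}. \tag{15}
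$$

By (3), both entries of the last minimum are at least $-e\ge0$. $\square$

**Remark 2.** Inequality (15) was derived from (2), $a>0$ and $r\ge I(S;\hat S_R)$ alone. Theorem 1 therefore remains true if $e$ is deleted from (3) and the hypothesis $I(V;Y_3,\hat S_D)>I(V;\hat S_R)$ is dropped. We do not claim that this enlarges the bound after optimization over (2).

### D. Lower Bound on Channel Capacity: Input Description

The second lower bound of [1] is proved there with a separate coding scheme. It is also a case of Theorem 2.

**Corollary 1** ([1, Theorem 2]). *Consider a joint law*

$$
Q_SP_{U_0,U_R|S}P_{X_1|U_0,U_R,S}P_{X|U_0,S}P_{\hat X|X}\mathbf 1_{\{X_2=\hat X\}}W_{Y_2,Y_3|X_1,X_2,S}
$$

*with $I(X;\hat X)<I(U_R;Y_2)-I(U_R;U_0,S)$. Then $\mathcal C\ge I(U_0;Y_3)-I(U_0;S)$.*

**Proof:** The hypothesis implies

$$
\mu:=H(U_R|\hat X,Y_2)+H(\hat X)<H(U_R|U_0,S)+H(\hat X|X)\le H(U_R,\hat X|U_0,S)=:\nu.
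$$

Let $U$ be constant and let $V$ be a fair bit independent of everything else. Set $K=(V,\hat X)$, $G=U_R$ and $F=(V,U_0)$. Choose rational $\rho_1\in(\mu,\nu)$ and $\rho_0\in[0,1)$ with $\rho_0+\rho_1>1+\mu$.

Since $H(G,K|S)\ge1+\nu$, the conditions (5) hold. Since $H(G,K|F,S)=\nu$ and $H(U,V|Y_3)=1$, both brackets in (6) vanish. What remains is $I(U_0;Y_3)-I(U_0;S)$. $\square$

## IV. Conclusion

The state-description and input-description bounds of [1] both follow from one construction. Two hashes keep the relay in step with the source, and a single-user code carries the message. The sum constraint in (3), obtained in [1] from two mutual covering arguments, arises here from expanding $H(F,G,K|S)$ by the chain rule.

## Appendix

### A. Proof of Lemma 1

Given $(\mathbf Z,h)$, the observed value of $J$ has probability

$$
\sum_{\mathbf a}P(\mathbf a|\mathbf Z)\,\mathbf 1\{\mathbf a\text{ has the same two labels as }\mathbf A\}.
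$$

Fix $(\mathbf A,\mathbf Z)$ and average over $h$. The indicator has mean 1 if $\mathbf a=\mathbf A$, mean $2^{-n\rho_1}$ if $\mathbf a\ne\mathbf A$ but $\mathbf a_0=\mathbf A_0$, and mean $2^{-n(\rho_0+\rho_1)}$ otherwise. By Jensen's inequality,

$$
H(J|\mathbf Z,h)\ge-\mathbb E\log\Big(P(\mathbf A|\mathbf Z)+2^{-n\rho_1}P(\mathbf A_0|\mathbf Z)+2^{-n(\rho_0+\rho_1)}\Big).
$$

Write the three summands as $2^{-\Sigma_1},2^{-\Sigma_2},2^{-\Sigma_3}$. Each $\Sigma_l$ is a sum of $n$ bounded i.i.d. variables, and $\mathbb E\Sigma_l/n$ is the $l$-th term of the minimum in (7). If the $k$-th term attains the minimum, factoring out $2^{-\Sigma_k}$ gives

$$
H(J|\mathbf Z,h)\ge\mathbb E\Sigma_k-\sum_{l\ne k}\mathbb E\log\big(1+2^{\Sigma_k-\Sigma_l}\big).
$$

Here $\Delta=\Sigma_k-\Sigma_l$ is a sum of $n$ i.i.d. copies of a bounded variable $\xi$ with $\mathbb E\xi\le0$. Hence

$$
\mathbb E\log(1+2^\Delta)\le1+\mathbb E|\Delta-\mathbb E\Delta|=O(\sqrt n),
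$$

which proves (7).

If the minimizer is unique, then $\mathbb E\xi<0$, so $\mathbb E2^{t\xi}<1$ for some $t\in(0,1]$. For $y\ge0$ we have $\log(1+y)\le t^{-1}\log(1+y^t)\le2y^t/t$. Therefore

$$
\mathbb E\log(1+2^\Delta)\le\frac2t\big(\mathbb E2^{t\xi}\big)^n\to0.\qquad\square
$$

### B. Proof of the Single-User Bound (1)

The argument follows the method of [6]. Choose rational $R>0$ and $\rho$ with $H(F|Y)<\rho<H(F|S)-R$. Take $n$ i.i.d. copies of $(S,F,X,Y)$. Let $h$ assign each sequence $\mathbf f$ an independent uniform label, and split the label of $\mathbf F$ as $(J,M)$, with $n\rho$ and $nR$ bits respectively.

Apply Lemma 1 with $A=F$, constant $A_0$, $Z=Y$ and rates $(0,\rho)$. It gives $H(\mathbf F|\mathbf Y,J,h)\to0$. So $\mathbf F$, and hence $M$, can be recovered from $(\mathbf Y,J,h)$ with vanishing error probability.

Apply it again with $A=A_0=F$, $Z=S$ and rates $(\rho+R,0)$. It gives $H(J,M|\mathbf S,h)\ge n(\rho+R)-o(1)$. By Pinsker's inequality, making $(J,M)$ uniform and independent of $(\mathbf S,h)$ moves their joint law by $o(1)$.

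Now let $M$ be the message and $(J,h)$ be shared randomness. The encoder draws $\mathbf X$ from its original conditional law given $(\mathbf S,J,M,h)$. The error probability still vanishes, so $R$ is achievable. $\square$
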